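\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\title{Stable sheaves on ruled surfaces of higher genus}
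\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Chern classes of stable and of semistable sheaves of
positive rank on a $\PP^1$-bundle over a curve of genus at least two.
The result holds for every such surface, for every polarization, and in
every characteristic. It completes the solution of the existence problem for
semistable sheaves on minimal complex surfaces of negative Kodaira dimension.
The proof uses theta functions to bound the motion of the determinant of a
destabilizing subsheaf.
\end{abstract}

\maketitle

\section{Introduction}
Let $\pi\colon X\to C$ be a $\PP^1$-bundle over a smooth projective curve of
genus $g$, defined over an algebraically closed field $k$. The first question
about a moduli space of sheaves on a polarized surface is whether it is
empty. For $\PP^2$ the answer was given by Dr\'ezet and Le Potier in
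\cite{DL}. For Hirzebruch surfaces, that is for $g=0$, Coskun and Huizenga
gave in \cite{CH} an algorithm which decides the question.

For $g\geq 1$, bundles of rank two were studied by Qin in \cite{Qin} and by
Aprodu and Br\^inz\u anescu in \cite{AB}. The main result in arbitrary rank
is due to Yoshioka. To state it, let $f$ be the class of a fiber, and let $h$
be the rational divisor class with $h^2=0$ and $h\cdot f=1$. Up to a positive
factor every polarization has the form $H_t=h+tf$ with $t>0$. For a sheaf of
rank $r>0$ put
\[ \nu=\frac{c_1}{r},\qquad \eps=\nu\cdot f,\qquad
   \Delta=\frac{\nu^2}{2}-\frac{\ch_2}{r}, \]
and write $\{\eps\}$ for the fractional part of $\eps$. As usual, $-e$ is the
least self-intersection number of a section of $\pi$.

\begin{theorem}[{\cite[Proposition 4.1]{Y1}}]\label{yoshioka}
Let $k=\CC$, $g\geq1$, and $e>2g-2$. A sheaf with given Chern classes and
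$\eps\notin\ZZ$ which is slope semistable for $H_t$ exists if and only if
\begin{equation}\label{bound}
\Delta\ \geq\ t\,\{\eps\}\,(1-\{\eps\}).
\end{equation}
\end{theorem}

Yoshioka recently treated the remaining elliptic ruled surfaces in \cite{Y2}.
For $g\geq2$, the surfaces with $e\leq2g-2$ are left. They include the
projectivizations of all semistable bundles, and hence the general ruled
surface.

The hypothesis on $e$ ensures that $K_X\cdot H_t<0$ for all polarizations.
This kills the obstruction groups between Harder--Narasimhan factors, so that
the codimension of the unstable sheaves can be read off from the
Riemann--Roch formula. In general we have $K_X\cdot H_t=2(g-1-t)$, and for
$t\leq g-1$ these groups need not vanish. On the product $C\times\PP^1$ one
can instead restrict to $C\times\{\mathrm{pt}\}$ and apply the following
result of Russo and Teixidor i Bigas, known as Lange's conjecture.

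\begin{theorem}[\cite{RT}]\label{lange}
Let $k=\CC$ and $g\geq2$. If $A$ and $B$ are general stable bundles on $C$
with $\mu(A)<\mu(B)$, then the general extension $0\to A\to E\to B\to0$ is
stable.
\end{theorem}

On the projectivization of a stable bundle there is no section of square
zero to which one could restrict.

In this article we solve the existence problem on all $\PP^1$-bundles with
$g\geq2$. Theorem \ref{main} says that (\ref{bound}) is necessary and
sufficient, with no hypothesis on $e$, on the polarization, or on the
characteristic. It also decides when there are slope stable, Gieseker
semistable, and Gieseker stable sheaves. The essential point is Theorem
\ref{generic}, an analogue of Theorem \ref{lange} for the extensions on $X$
which were used in \cite{Y1}. Our proofs use neither of the two theorems
above.

The argument does not count parameters. If the general extension is unstable,
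then the determinant of its maximal destabilizing subsheaf defines two
endomorphisms of the Jacobian of $C$. A weighted mean of them is a rational
number strictly between $0$ and $1$. Since the endomorphisms are integral,
they cannot both be close to this mean. On the other hand, theta functions on
a well chosen family of extensions show that they are close to it.

\medskip
{\bf Outline.}
Section \ref{S2} attaches a family of extensions to given Chern classes.
In Section \ref{S3} we prove that (\ref{bound}) is necessary. This is the
computation of \cite{Y1}, carried out for an arbitrary splitting type on the
generic fiber. Section \ref{S4} provides the two estimates just mentioned,
and in Section \ref{S5} we combine them to prove that the general extension
is stable. The classification follows in Section \ref{S6}. We finish with an
example in rank five.

\medskip
{\bf Notation.}
From now on $g\geq2$. We write $X=\PP(V)$ with $\pi_*\Ocal_X(1)=V$, and
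$\zeta=c_1(\Ocal_X(1))$. Thus
\[ h=\zeta-\tfrac12\deg(V)f,\qquad K_X\equiv-2h+(2g-2)f. \]
The Jacobian of $C$ is $J$, and we identify it with $\Pic^0(X)$ through
$\pi^*$. Chern classes are taken modulo numerical equivalence. The parameter
of a polarization is always rational, and $\mu_t=\nu\cdot H_t$. If $H_t$ is
ample, then so is $H_s$ for all $s>t$ and for $s$ slightly smaller than $t$.

We use the following facts about slope stability, for which we refer to
\cite[Sections 1.3, 1.6, 1.7, 2.3]{HL}. Semistability and geometric stability
are open in flat families. The maximal destabilizing subsheaf is defined over
the ground field, and in a family it spreads out from the generic fiber to
the general fiber. Saturated subsheaves of a fixed sheaf whose slope is
bounded below form a bounded family (Grothendieck's lemma).

\section{From Chern classes to extensions}\label{S2}

\subsection{Two formulas}
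For a sheaf $E$ of positive rank with $\nu(E)=\eps h+\beta f$, the
Riemann--Roch theorem reads
\begin{equation}\label{RR}
\frac{\chi(E)}{\rk E}=(\eps+1)(\beta+1-g)-\Delta(E).
\end{equation}
If $E$ has a filtration with quotients $G_i$ of positive rank, and
$w_i=\rk G_i/\rk E$, then
\begin{equation}\label{add}
\Delta(E)=\sum_i w_i\Delta(G_i)-\frac12\sum_i w_i\bigl(\nu(G_i)-\nu(E)\bigr)^2.
\end{equation}
For two quotients the last sum equals $w_1w_2(\nu(G_1)-\nu(G_2))^2$.
Formula (\ref{add}) holds on any smooth projective variety as an identity of
classes of codimension two. Twisting by a line bundle does not change $\Delta$.

\subsection{Standard extensions}
Fix integers $a,b\geq1$ and $d_A,d_B$, and set $r=a+b$. A \emph{standard
extension} is an exact sequence
\begin{equation}\label{std}
0\longrightarrow\pi^*A(1)\longrightarrow E\longrightarrow\pi^*B\longrightarrow0,
\end{equation}
possibly split, in which $A$ and $B$ are stable bundles on $C$ of ranks $a,b$
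and degrees $d_A,d_B$. It is given by a class
$\xi\in H^1(C,B^\vee\otimes A\otimes V)$. With
\[ t_0=\mu(B)-\mu(A)-\tfrac12\deg V \]
we have
\begin{equation}\label{t0}
\nu(\pi^*A(1))-\nu(\pi^*B)=h-t_0f,\qquad \eps(E)=\frac ar,\qquad
\Delta(E)=\frac{ab}{r^2}\,t_0 .
\end{equation}
In particular $\mu_t(\pi^*A(1))-\mu_t(\pi^*B)=t-t_0$, and the inequality
(\ref{bound}) for $E$ means $t\leq t_0$.

\begin{lemma}\label{numerical}
Any rank $r$ and Chern classes $c_1\in\mathrm{NS}(X)$, $c_2\in\ZZ$ with
$0<\eps<1$ are those of a standard extension.
\end{lemma}
\begin{proof}
Write $c_1=a\zeta+df$, so that $0<a<r$, and put $b=r-a$. If $d_A+d_B=d$,
then the bundle $E$ of (\ref{std}) has first Chern class $c_1$ and
$\ch_2(E)=\frac a2\zeta^2+d_A$. Hence $c_2(E)=\binom a2\zeta^2+ad-d_A$, and
this takes every integer value. Stable bundles of all ranks and degrees exist
on $C$ because $g\geq2$.
\end{proof}

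\begin{lemma}\label{pullback}
If $B$ is stable on $C$, then $\pi^*B$ is slope stable for every polarization.
\end{lemma}
\begin{proof}
A general curve in a very ample linear system on $X$ is smooth and meets a
given fiber transversally, so it is separable over $C$. Separable pull back
preserves semistability. Hence $\pi^*B$ is semistable on this curve, and it
follows that $\pi^*B$ is $\mu_s$-semistable whenever $H_s$ is ample.

Let $0\neq F\subset\pi^*B$ be saturated with $\mu_t(F)=\mu_t(\pi^*B)=\mu(B)$.
The affine function $s\mapsto\mu_s(F)$ has a local maximum at $t$. So it is
constant, that is $\eps(F)=0$. A subbundle of degree zero of a trivial bundle
on the generic fiber is trivial. Therefore $F=\pi^*B'$ for a subbundle
$B'\subset B$ of slope $\mu(B)$, and $B'=B$.
\end{proof}

\begin{lemma}\label{wall}
Suppose that $H_{t_0}$ is ample and that (\ref{std}) does not split. Then $E$
is $\mu_{t_0}$-semistable, and $\pi^*A(1)$ is the only saturated subsheaf
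$0\neq F\subsetneq E$ with $\mu_{t_0}(F)=\mu_{t_0}(E)$.
\end{lemma}
\begin{proof}
By Lemma \ref{pullback}, the outer terms of (\ref{std}) are
$\mu_{t_0}$-stable of the same slope. Hence $E$ is semistable. Moreover, each
of $F\cap\pi^*A(1)$ and the image of $F$ in $\pi^*B$ is zero or has full
rank. If $F\neq\pi^*A(1)$, then $F\to\pi^*B$ is therefore an injection of
sheaves of the same rank and degree. Both sheaves are reflexive, so it is an
isomorphism. This splits (\ref{std}).
\end{proof}

Non-split extensions exist whenever $t_0>0$, because
\begin{equation}\label{chi}
\chi(C,B^\vee\otimes A\otimes V)=-2ab\,(t_0+g-1)<0 .
\end{equation}

\section{A sharp Bogomolov inequality for $X$}\label{S3}

\begin{lemma}\label{fiberwise}
Let $G$ be a torsion free sheaf on $X$ whose restriction to the generic fiber
is a sum of copies of $\Ocal(m)$. Then $\Delta(G)\geq0$.
\end{lemma}
\begin{proof}
Put $G'=G(-m-1)$. The sheaf $\pi_*G'$ is torsion free of rank zero, so it
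vanishes, and $R^1\pi_*G'$ is torsion. Thus $\chi(G')\leq0$. By (\ref{RR}) we
have $\chi(G')=-\rk(G)\Delta(G)$.
\end{proof}

\begin{theorem}\label{necessary}
Every $\mu_t$-semistable sheaf $E$ on $X$ satisfies (\ref{bound}). Suppose
that equality holds and that $\eps=\eps(E)$ is not an integer, and put
$m=\lfloor\eps\rfloor$. Then there is an exact sequence
$0\to G_1\to E\to G_2\to0$ of nonzero torsion free sheaves with
\[ \eps(G_1)=m+1,\qquad\eps(G_2)=m,\qquad\Delta(G_i)=0,\qquad
   \mu_t(G_i)=\mu_t(E). \]
\end{theorem}
\begin{proof}
Extend the Harder--Narasimhan filtration on the generic fiber to a filtration
$0=E_0\subset E_1\subset\dots\subset E_n=E$ by saturated subsheaves. The
quotients $G_i=E_i/E_{i-1}$ are as in Lemma \ref{fiberwise}, with integers
$m_1>\dots>m_n$. Put $w_i=\rk G_i/\rk E$ and $x_i=\mu_t(G_i)-\mu_t(E)$. Then
\[ \nu(G_i)-\nu(E)=(m_i-\eps)h+\bigl(x_i-t(m_i-\eps)\bigr)f . \]
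Since $\sum w_ix_i=0$, formula (\ref{add}) becomes
\[ \Delta(E)=\sum_iw_i\Delta(G_i)+t\sum_iw_i(m_i-\eps)^2-\sum_iw_im_ix_i . \]
The first sum is nonnegative by Lemma \ref{fiberwise}. For the second we have
\[ \sum_iw_i(m_i-\eps)^2=\{\eps\}(1-\{\eps\})+\sum_iw_i(m_i-m)(m_i-m-1), \]
and all terms on the right are nonnegative. Finally, summation by parts and
semistability give
\[ -\sum_iw_im_ix_i=\sum_{i<n}(m_i-m_{i+1})\frac{\rk E_i}{\rk E}
   \bigl(\mu_t(E)-\mu_t(E_i)\bigr)\geq0 . \]
This proves (\ref{bound}). Equality forces $\Delta(G_i)=0$,
$m_i\in\{m,m+1\}$, and $\mu_t(E_i)=\mu_t(E)$ for all $i\geq1$. If
$\eps\notin\ZZ$, then both values of $m_i$ occur.
\end{proof}

\section{Theta functions and endomorphisms of the Jacobian}\label{S4}

\subsection{Families over a curve}
We need the following theorem of Faltings, which holds in any characteristic
(\cite[Theorem I.2]{Fal}, see also \cite{Ses}). If $G$ is a semistable bundle
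on a smooth projective curve $D$, then there is a vector bundle $M\neq0$ with
$H^0(D,G\otimes M)=H^1(D,G\otimes M)=0$.

In characteristic zero the next proposition is a special case of Moriwaki's
relative Bogomolov inequality \cite{Mor}. Its use after restriction to an
ample curve follows the treatment of determinant line bundles by Le Potier
and J.~Li, see \cite[Chapter 8]{HL}.

\begin{proposition}\label{theta}
Let $D$ and $Z$ be smooth projective curves, and let $\Gcal\neq0$ be a torsion
free sheaf on $D\times Z$. If $\Gcal_z=\Gcal|_{D\times\{z\}}$ is semistable
for general $z\in Z$, then $\Delta(\Gcal)\geq0$.
\end{proposition}
\begin{proof}
Let $\rho$ be the rank of $\Gcal$, and let $d$ be the degree of $\Gcal_z$. We
may replace $Z$ by a finite cover and twist $\Gcal$ by a line bundle. Up to a
translation, $\det\Gcal$ defines a morphism $Z\to\Pic^0(D)$. On a finite cover
of $Z$ this morphism is divisible by $\rho$. After a twist we may therefore
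assume that $\det\Gcal$ is the exterior product of a line bundle of degree
$d$ on $D$ and a line bundle of some degree $d'$ on $Z$. Then
$c_1(\Gcal)^2=2dd'$.

Choose $M$ such that $\Gcal_z\otimes M$ has no cohomology for one, and hence
for general, $z$. The direct image of $\Gcal\otimes\pr_D^*M$ on $Z$ is zero,
and its first higher direct image is torsion. As
$\mu(M)+1-g(D)=-d/\rho$, the Riemann--Roch theorem gives
\[ 0\geq\frac{\chi(\Gcal\otimes\pr_D^*M)}{\rk M}
   =\ch_2(\Gcal)-\frac{dd'}{\rho}=-\rho\,\Delta(\Gcal). \qedhere \]
\end{proof}

\subsection{A quadratic form on $\End(J)$}
Fix a point $y_0\in C$. Let $\iota\colon C\to J$ be the map
$y\mapsto\Ocal_C(y-y_0)$, and let $\Theta$ be the class of the theta divisor.
By the theorem of the cube,
\[ q(w)=\deg\,(w\circ\iota)^*\Theta \]
is a quadratic form on $\End(J)$. We extend it to $\End(J)\otimes\QQ$ and
write $q(w)=\langle w,w\rangle$ for the associated symmetric bilinear form.
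We have $q(1)=g$.

A morphism $\psi\colon Z\to J$ from a smooth projective curve is induced by a
line bundle on $C\times Z$ which has degree zero on the fibers of both
projections. Its numerical class $\Gamma(\psi)$ is additive in $\psi$. Since
$\Theta$ is the inverse of a determinant of cohomology, the Riemann--Roch
theorem gives the classical formula
\begin{equation}\label{gamma}
\Gamma(\psi)^2=-2\deg\psi^*\Theta .
\end{equation}

The next lemma extends the inequality $n^2\geq n$ from $\ZZ$ to $\End(J)$.
The estimate in its proof is familiar from the Matsusaka--Ran criterion.

\begin{lemma}\label{integral}
Every $w\in\End(J)$ satisfies $q(w)\geq\langle w,1\rangle$.
\end{lemma}
\begin{proof}
The map $(w,1-w)\colon J\to J\times J$ is a closed embedding. So the class
$L=w^*\Theta+(1-w)^*\Theta$ is ample, and $L^g\geq g!$. By Poincar\'e's formula
and the Hodge index inequality,
\[ q(w)+q(1-w)=\frac{L\cdot\Theta^{g-1}}{(g-1)!}
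   \geq\frac{(L^g)^{1/g}(\Theta^g)^{(g-1)/g}}{(g-1)!}\geq g . \]
The left hand side equals $2q(w)-2\langle w,1\rangle+g$.
\end{proof}

\begin{corollary}\label{variance}
Let $u,v\in\End(J)$ satisfy $au+bv=\rho$, where $a,b,\rho$ are positive
integers. With $r=a+b$ and $\kappa=\rho/r$ we have
\[ a\,q(u-\kappa)\ \geq\ b\,g\,\kappa(1-\kappa). \]
\end{corollary}
\begin{proof}
Lemma \ref{integral} gives $a\,q(u)+b\,q(v)\geq\langle au+bv,1\rangle=\rho g$.
Hence
\[ a\,q(u-\kappa)+b\,q(v-\kappa)=a\,q(u)+b\,q(v)-\kappa\rho g
   \geq r\,g\,\kappa(1-\kappa). \]
Since $v-\kappa=-\frac ab(u-\kappa)$, the left hand side is
$\frac{ar}{b}\,q(u-\kappa)$.
\end{proof}

\section{Stability of the general extension}\label{S5}

\begin{theorem}\label{generic}
Fix $a,b,d_A,d_B$, and let $H_t$ be ample with $t<t_0$. Then the middle term
of a general standard extension is $\mu_t$-stable.
\end{theorem}

The word general refers to the irreducible variety $P$ which we construct in
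the first step.

\begin{proof}
{\bf Step 1: The parameter space.}
Let $M$ be a line bundle of large degree on $C$. For every stable bundle $A$
of rank $a$ and degree $d_A$, the twist $A\otimes M$ is globally generated.
So $a-1$ general sections give an exact sequence
\[ 0\to(M^{-1})^{\oplus(a-1)}\to A\to\det A\otimes M^{a-1}\to0 . \]
The extensions of this shape form a vector bundle over $\Pic^{d_A}(C)$. Let
$P_A$ be the open subset of its total space on which the middle term is
stable, and define $P_B$ in the same way.

By Lemma \ref{pullback} and $t<t_0$, all stable $A$ and $B$ satisfy
\begin{equation}\label{noH0}
H^0(C,B^\vee\otimes A\otimes V)=\Hom(\pi^*B,\pi^*A(1))=0 .
\end{equation}
The spaces $H^1(C,B^\vee\otimes A\otimes V)$ therefore form a vector bundle
over $P_A\times P_B$. Its rank is positive by (\ref{chi}). Its total space
$P$ carries a universal extension with middle terms $E_p$, and every standard
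extension occurs in this family. The variety $P$ is birational over
$\Pic^{d_A}(C)\times\Pic^{d_B}(C)$ to a product with an affine space.

\medskip
{\bf Step 2: Choice of a wall.}
Let $\bar E$ be the geometric generic member of the family. It is a non-split
standard extension over the algebraic closure of $k(P)$. For a saturated
subsheaf $0\neq F\subsetneq\bar E$, consider the affine function
\[ \phi_F(s)=\mu_s(F)-\mu_s(\bar E). \]
By Lemma \ref{wall} we have $\phi_F(t_0)<0$ unless $F=\pi^*A(1)$. In the
latter case $\phi_F(s)=\frac br(s-t_0)$.

It suffices to prove that $\bar E$ is $\mu_t$-semistable for every ample
$H_t$ with $t<t_0$. Indeed, apply this to a slightly smaller parameter $s$.
Then $\phi_F\leq0$ at $s$ and at $t_0$, and $\phi_F$ is not identically zero.
Hence $\phi_F(t)<0$.

So assume that $\bar E$ is not $\mu_t$-semistable. By Grothendieck's lemma,
only finitely many of the functions $\phi_F$ are positive at $t$. Each of
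them is negative at $t_0$, and so has a rational zero in $(t,t_0)$. Let $t_1$
be the largest of these zeros. Choose a rational $t'\in(t,t_1)$ which exceeds
all zeros different from $t_1$. Then $\bar E$ is $\mu_{t_1}$-semistable and
is not $\mu_{t'}$-semistable. Let $\bar F$ be its maximal destabilizing
subsheaf for $H_{t'}$. The function $\phi_{\bar F}$ is positive at $t'$, hence
also at $t$, and its zero lies to the right of $t'$. Thus
\begin{equation}\label{onwall}
\mu_{t_1}(\bar F)=\mu_{t_1}(\bar E),\qquad t_1<t_0 .
\end{equation}
We put $\rho=\rk\bar F$ and $\kappa=\rho/r$, so that $0<\kappa<1$.

\medskip
{\bf Step 3: The determinant of the destabilizing subsheaf.}
The sheaf $\bar F$ is defined over $k(P)$. Let $R$ be the reduced closure of
the corresponding point in the relative Quot scheme. The morphism $R\to P$ is
projective and birational, and in particular surjective. The determinant of
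the universal subsheaf maps $R$ to a component of $\Pic(X)$, which is a
torsor under $J$.

A rational map from a smooth variety to an abelian variety is a morphism, and
it is constant on affine spaces. By Step 1, the map $R\to\Pic(X)$ therefore
factors through a morphism
\[ \Phi\colon\Pic^{d_A}(C)\times\Pic^{d_B}(C)\longrightarrow\Pic(X). \]
By rigidity there are $u,v\in\End(J)$ such that
\[ \Phi(L\otimes\alpha,L'\otimes\beta)
   =\Phi(L,L')\otimes u(\alpha)\otimes v(\beta)
   \qquad\text{for all }\alpha,\beta\in J . \]
Since $R\to P$ is surjective, we obtain the following statement.
\begin{itemize}
\item[$(*)$] The middle term of \emph{every} standard extension has a subsheaf
with the same Hilbert polynomial as $\bar F$ and with determinant
$\Phi(\det A,\det B)$.
\end{itemize}

Now fix a general closed point of $P$, given by $(A,B,\xi)$, with middle term
$E$. Then $E$ is $\mu_{t_1}$-semistable. Its maximal destabilizing subsheaf
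$F$ for $H_{t'}$ has rank $\rho$ and determinant $\Phi(\det A,\det B)$.

For $\alpha\in J$, the bundle $E\otimes\alpha$ is the middle term of a standard
extension built from $A\otimes\alpha$ and $B\otimes\alpha$. The subsheaf which
$(*)$ provides has maximal $\mu_{t'}$-slope, so it is contained in
$F\otimes\alpha$. The two sheaves have the same rank and degree, and hence the
same determinant. This means
$u(\alpha)^{a}\otimes v(\alpha)^{b}=\alpha^{\rho}$ for all $\alpha$, that is
\begin{equation}\label{mean}
au+bv=\rho\qquad\text{in }\End(J).
\end{equation}

\medskip
{\bf Step 4: A complete family of extensions through $E$.}
Let $\Sigma\subset C\times C$ be the diagonal. For an integer $N>0$ put
\[ \Pcal=\Ocal(\Sigma-\{y_0\}\times C-C\times\{y_0\}),\qquad
   \Lcal=\Pcal^{-N}\otimes\pr_2^*\Ocal_C(-y_0). \]
The last factor of $\Lcal$ will make our final inequality strict. We have
$\Lcal|_{C\times\{y\}}=\iota(y)^{-N}$ and $\deg\Lcal|_\Sigma=2gN-1$.

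Let $G=B^\vee\otimes A\otimes V$ and $\Gcal=\pr_1^*G\otimes\Lcal$. By
(\ref{noH0}) we have $\pr_{2*}\Gcal=0$, and $W=R^1\pr_{2*}\Gcal$ is a vector
bundle with fibers $H^1(C,G\otimes\iota(y)^{-N})$.

We claim that $W$ is globally generated for $N\gg0$. Choose $n>0$ such that
$H^1(C,G\otimes L)=0$ for all line bundles $L$ of degree $n$. This number is
independent of $N$. Then $R^1\pr_{2*}(\Gcal(n\Sigma))=0$, so $W$ is a quotient
of $W'=\pr_{2*}(\Gcal(n\Sigma)|_{n\Sigma})$. The bundle $W'$ has a filtration
with quotients
\[ G\otimes\Lcal|_\Sigma\otimes\omega_C^{-j},\qquad j=1,\dots,n . \]
For $N\gg0$ it follows that $H^1(C,W'(-y))=0$ for all $y\in C$. This proves
the claim.

We fix such an $N$. There is then a class in
$H^1(C\times C,\Gcal)=H^0(C,W)$ with value $\xi$ at $y_0$. It defines an
extension on $X\times C$,
\begin{equation}\label{family}
0\longrightarrow\pi^*A(1)\otimes\Lcal\longrightarrow\Ecal
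 \longrightarrow\pi^*B\longrightarrow0,
\end{equation}
where we omit the pull backs to $X\times C$ from the notation. Each fiber
$\Ecal_y$ is the middle term of a standard extension, and $\Ecal_{y_0}=E$.

\medskip
{\bf Step 5: The subsheaf $\Fcal\subset\Ecal$.}
In the relative Quot scheme of $\Ecal$ over $C$, the subsheaves described in
$(*)$ form a projective closed subset which maps onto $C$. Hence there are a
smooth projective curve $Z$, a finite morphism $\tau\colon Z\to C$, and a flat
family $\Kcal$ of such subsheaves over $Z$. From now on $\Ecal$ denotes the
pull back of (\ref{family}) to $X\times Z$. Let $\Fcal$ be the saturation of
$\Kcal$ in $\Ecal$, and put $\Qcal=\Ecal/\Fcal$.

For general $z\in Z$ the bundle $\Ecal_z$ is $\mu_{t_1}$-semistable, and
$\Kcal_z$ has the same slope by (\ref{onwall}). So $\Fcal_z/\Kcal_z$ has finite
length. Consequently $\det\Fcal$ and $\det\Kcal$ differ by a line bundle
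coming from $Z$.

Let $\lambda=[-N]\circ\iota\circ\tau\colon Z\to J$. For $w\in\End(J)$, let
$\Gamma_w$ be the pull back of $\Gamma(w\circ\lambda)$ to $X\times Z$, and
extend this definition linearly to $\End(J)\otimes\QQ$. Let $\sigma$ be the
class of $X\times\{z\}$. Then $c_1(\Lcal)=\Gamma_1-\deg(\tau)\,\sigma$. We have
$\det\Kcal_z=\det F\otimes u(\lambda(z))^{a}$ for all $z$. By the seesaw
principle there are integers $l,l'$ with
\begin{equation}\label{c1}
c_1(\Fcal)=c_1(F)+\Gamma_{au}+l\sigma,\qquad
c_1(\Qcal)=c_1(E/F)+\Gamma_{a(1-u)}+l'\sigma .
\end{equation}

Write $H=H_{t_1}$, and let $D\subset X$ be a general curve in a sufficiently
large multiple of $H$. By the theorem of Mehta and Ramanathan
\cite[Theorem 7.2.1]{HL}, the restriction $E|_D$ is semistable. So
$\Ecal_z|_D$ is semistable for general $z$. The divisors $D\times Z$ move in a
base point free system. Hence $\Fcal$ and $\Qcal$ restrict to torsion free
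sheaves on $D\times Z$, and the sequence $0\to\Fcal\to\Ecal\to\Qcal\to0$ stays
exact. For general $z$, its three terms have the same slope on
$D\times\{z\}$, so all of them are semistable there. Proposition \ref{theta}
yields
\begin{equation}\label{positive}
\Delta(\Fcal)\cdot H\geq0,\qquad\Delta(\Qcal)\cdot H\geq0 .
\end{equation}

\medskip
{\bf Step 6: Two computations of $\Delta(\Ecal)\cdot H$.}
Put $c=N^2\deg\tau$. Let $\eta$ be a rational divisor class on $X$, let
$w\in\End(J)\otimes\QQ$, and let $x\in\QQ$. The class $\Gamma_w$ is numerically
trivial on the fibers of both projections of $X\times Z$, and $H\cdot f=1$.
Together with (\ref{gamma}) this gives
\begin{equation}\label{square}
(\eta+\Gamma_w+x\sigma)^2\cdot H=2x\,(\eta\cdot H)-2c\,q(w).
\end{equation}

The outer terms of (\ref{family}) have discriminant zero. The difference of
their classes $\nu$ is $(h-t_0f)+\Gamma_1-\deg(\tau)\,\sigma$. From (\ref{add}),
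(\ref{square}), and $t_1<t_0$ we get
\begin{equation}\label{upper}
\Delta(\Ecal)\cdot H=\frac{ab}{r^2}\bigl(cg-(t_0-t_1)\deg\tau\bigr)
 <\frac{ab}{r^2}\,c\,g .
\end{equation}

On the other hand, (\ref{c1}) shows that
$\nu(\Fcal)-\nu(\Qcal)=\eta+\Gamma_w+x\sigma$ for some $x$, where
\[ \eta=\nu(F)-\nu(E/F),\qquad
   w=\frac{au}{\rho}-\frac{a(1-u)}{r-\rho}
    =\frac{a\,(u-\kappa)}{r\,\kappa(1-\kappa)} . \]
Here $\eta\cdot H=0$ by (\ref{onwall}). So (\ref{add}), (\ref{positive}), and
(\ref{square}) give
\begin{equation}\label{lower}
\Delta(\Ecal)\cdot H\geq\kappa(1-\kappa)\,c\,q(w)
 =\frac{a^2\,c\,q(u-\kappa)}{r^2\,\kappa(1-\kappa)} .
\end{equation}
Comparing (\ref{upper}) with (\ref{lower}), we find
$a\,q(u-\kappa)<b\,g\,\kappa(1-\kappa)$. In view of (\ref{mean}), this
contradicts Corollary \ref{variance}.
\end{proof}

\section{Existence of stable and semistable sheaves}\label{S6}

\begin{theorem}\label{main}
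Let $X$ be a $\PP^1$-bundle over a smooth projective curve of genus $g\geq2$
over an algebraically closed field, and let $H_t$ be ample. Fix $r\geq1$,
$c_1\in\mathrm{NS}(X)$, and $c_2\in\ZZ$, and put
$\delta=t\,\{\eps\}(1-\{\eps\})$. For torsion free sheaves with these
invariants the following holds.
\begin{enumerate}
\item If $\Delta<\delta$, then there is no $\mu_t$-semistable sheaf.
\item If $\Delta>\delta$, or if $\Delta=\delta=0$, then there is a
$\mu_t$-stable sheaf $E$ with $\Ext^2(E,E)=0$. For $r\geq2$ it can be chosen
locally free.
\item If $\Delta=\delta>0$, then there are $\mu_t$-semistable bundles, but no
$\mu_t$-stable sheaves. A Gieseker semistable sheaf exists if and only if
\[ \nu\cdot H_t\ \leq\ g-1+2t\,(\lfloor\eps\rfloor+1), \]
and a Gieseker stable sheaf exists if and only if this inequality is strict.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{necessary}.

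(2) The assertion is invariant under twists, so we may assume $0\leq\eps<1$.
By Serre duality, $\Ext^2(E,E)$ is dual to $\Hom(E,E\otimes\omega_X)$. This
group vanishes whenever $E$ is torsion free and splits into copies of $\Ocal$
and $\Ocal(1)$ on the generic fiber.

If $\eps>0$, then the invariants are those of a standard extension by Lemma
\ref{numerical}. By (\ref{t0}), the inequality $\Delta>\delta$ means $t<t_0$.
So Theorem \ref{generic} provides the required bundle.

If $\eps=0$, the argument is standard. We have $c_1=df$ and
$c_2=r\Delta\geq0$. Let $B$ be a stable bundle of rank $r$ and degree $d$. By
Lemma \ref{pullback}, any subsheaf of colength $c_2$ in $\pi^*B$ is
$\mu_t$-stable. So the moduli space $M(c_2)$ of $\mu_t$-stable sheaves which
are trivial on the generic fiber is not empty. It is smooth of dimension
$1+r^2(g-1)+2rc_2$. If $E^{\vee\vee}/E$ has length $l>0$, then $E^{\vee\vee}$
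lies in $M(c_2-l)$, and $l\leq c_2$ by Lemma \ref{fiberwise}. The quotients of
length $l$ of a bundle of rank $r$ form a scheme of dimension $l(r+1)$, see
\cite[Theorem 6.A.1]{HL}. These sheaves $E$ therefore have codimension at
least $l(r-1)$ in $M(c_2)$. For $r\geq2$ the general point of $M(c_2)$ is thus
locally free.

(3) Here $\eps\notin\ZZ$. Put $m=\lfloor\eps\rfloor$ and $\mu=\nu\cdot H_t$.
Every $\mu_t$-semistable sheaf $E$ has a subsheaf $G_1$ as in Theorem
\ref{necessary}, so it is not $\mu_t$-stable. The invariants of $G_1$ and $G_2$
are determined by those of $E$, and (\ref{RR}) gives
\begin{align*}
\frac{\chi(G_1)}{\rk G_1}-\frac{\chi(G_2)}{\rk G_2}
&=(m+2)\bigl(\mu-t(m+1)+1-g\bigr)-(m+1)\bigl(\mu-tm+1-g\bigr)\\
&=\mu+1-g-2t(m+1).
\end{align*}
If $E$ is Gieseker semistable this number is at most zero, and if $E$ is
Gieseker stable it is negative.

Conversely, by Lemma \ref{numerical} and (\ref{chi}) there is a bundle $E$ with
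the given invariants such that $E(-m)$ is the middle term of a non-split
standard extension. We have $t_0=t$. By Lemma \ref{wall}, the bundle $E$ is
$\mu_t$-semistable, and $G_1=\pi^*A(m+1)$ is its only nonzero proper saturated
subsheaf of the same slope. Hence the sign of the number above decides
whether $E$ is Gieseker semistable or stable.
\end{proof}

\begin{corollary}\label{component}
In case (2) of Theorem \ref{main}, the moduli space of $\mu_t$-stable sheaves
has a generically smooth component of dimension $1+r^2(2\Delta+g-1)$.
\end{corollary}
\begin{proof}
At a stable sheaf with $\Ext^2(E,E)=0$, the moduli space is smooth of
dimension $1-\chi(E,E)$.
\end{proof}

\section{An example}\label{S7}
Let $k=\CC$ and $g=2$, and let $V$ be any stable bundle of rank two and degree
zero. Then $H_t$ is ample for all $t>0$. We consider the invariants
\[ r=5,\qquad c_1=2h+3f,\qquad c_2=5 . \]
They give $\eps=\frac25$, $\Delta=\frac1{25}$, and $\delta=\frac{6t}{25}$. In the
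corresponding standard extensions, $A$ has rank two and degree one, $B$ has
rank three and degree two, and $t_0=\frac16$.

\begin{proposition}
For these invariants, $\mu_t$-stable bundles exist exactly for $t<\frac16$.
Gieseker stable bundles exist exactly for $t\leq\frac16$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{main}. For $t=\frac16$ we are in case (3), and
$\nu\cdot H_t=\frac23$ is smaller than $g-1+2t=\frac43$.
\end{proof}

The component in Corollary \ref{component} has dimension $28$. This agrees
with the $5$ moduli of $A$, the $10$ moduli of $B$, and the projective space of
extensions, which has dimension $13$. Note that $K_X\cdot H_t=2(1-t)$ is
positive for every polarization at which the moduli space is not empty.

\end{document}
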